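\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\MM}{\mathbf M}
\newcommand{\Mad}{\mathbf\Phi}
\newcommand{\GG}{\mathsf G}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\ud}{\mathrm d}
\newcommand{\inner}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\divv}{div}
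\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\title[The Madelung transform with vacuum]{K\"ahler geometry of the Madelung transform in the presence of vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Madelung transform is known to be a K\"ahler map for wave functions without zeros and a symplectomorphism for wave functions with noncritical zeros. We prove that it identifies the Sasaki--Fisher--Rao and Fubini--Study K\"ahler structures for all smooth wave functions with no zero of infinite order. The excluded set has infinite codimension, and the statement fails on every larger open set. We also find the optimal domain in each Sobolev class. For smooth wave functions with arbitrary zeros we determine exactly which pairs of density and momentum occur, and which wave functions give the same pair. As an application, we show that for several classes of smooth solutions of the Madelung equations the quantization of vortices is automatic.
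\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Madelung \cite{Ma} observed that the substitution $\psi=\sqrt\rho\,\ee^{\ii\theta/2}$ turns the Schr\"odinger equation into the equations of a compressible fluid with density $\rho$ and momentum $m=\rho\,\ud\theta$. The inverse transform
\[
\MM\colon\psi\mapsto(\rho,m)=\big(|\psi|^2,\;2\Im(\bar\psi\,\ud\psi)\big)
\]
makes sense even in the vacuum, that is, at the zeros of $\psi$. Khesin, Misio\l ek and Modin \cite{KMM} proved that the Madelung transform is a K\"ahler map from the cotangent bundle $T^*\mathrm{Dens}(M)$ of the space of positive densities onto an open set of nonvanishing wave functions; see \cite{Reg,vR} for precursors. Recently Khesin and Modin \cite{KM} extended this to all homotopy classes of nonvanishing wave functions. They also showed that wave functions with noncritical zeros are mapped symplectomorphically to coadjoint orbits with Morse--Bott densities.

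In this paper we determine how far the K\"ahler property extends. A zero of a smooth function is \emph{flat} if the whole Taylor series vanishes there. Let $\PP=\PP C^\infty(M,\CC)$ be the projective space of smooth wave functions, and let $\PP_\circ$ be the open subset of those without flat zeros. On the fluid side we introduce a space $\QQ$ of smooth irrotational pairs $(\rho,m)$. It is defined by the finiteness of certain energies and by a quantization condition with a Maslov-type correction. Its subset $\QQ_\circ$ consists of the pairs whose density has no flat zeros. The following statement combines Theorems \ref{thm:range}, \ref{thm:diffeo}, \ref{thm:kahler} and \ref{thm:optimal}.

\medskip
\noindent{\bf Main Theorem.} {\it Let $M$ be a compact connected manifold without boundary.
\begin{enumerate}
\item[(a)] The Madelung transform is an isomorphism of K\"ahler manifolds from $\QQ_\circ$, with the Sasaki--Fisher--Rao metric, onto $\PP_\circ$, with the Fubini--Study metric.
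\item[(b)] This is optimal: every open subset of $\PP$ on which $\MM$ is injective is contained in $\PP_\circ$.
\item[(c)] The whole space $\PP$ is mapped by $\MM$ properly onto $\QQ$. The fibre through $[\psi]$ is a torus, obtained by changing the phase of $\psi$ by a constant on each component of the complement of its flat zeros.
\end{enumerate}}
\medskip

Parts (a) and (b) hold in the Sobolev class $H^s$ for every $s>n/2$, where $n=\dim M$, if flatness refers to the derivatives of order less than $s-n/2$. For $1/2\le s\le n/2$ the map $\MM$ is injective on no nonempty open set. The zero sets in (a) may be singular or fractal, and they may separate $M$. The main analytic difficulty is that one has to divide by a smooth density with such a zero set, and to do so smoothly in parameters.

\smallskip
One reason to allow degenerate zeros is dynamical. When vortices are created, annihilated or reconnected, a solution of the Schr\"odinger equation acquires a critical zero and its image changes coadjoint orbit, see \cite{KM}. The manifold $\QQ_\circ$ contains these orbits together with the transitions between them: the complement of $\PP_\circ$ has infinite codimension. As a consequence, on $\QQ_\circ$ the Madelung transform preserves distances, which it does not do on $T^*\mathrm{Dens}(M)$.

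\smallskip
Another reason comes from Wallstrom's two objections to quantum hydrodynamics \cite{Wa1,Wa2}, reviewed in \cite{RP}. The first is that the quantization of circulation \cite{Ta} has to be added by hand. The second is that the fluid variables forget the relative phases of nodal domains. We shall see that, for smooth pairs $(\rho,m)$ with finite energies, only flat zeros and the topology of $M$ can cause these difficulties. Across a zero of finite order the phase is remembered, and around it the circulation is quantized automatically.

\section{Madelung transform as a quotient map}\label{sec:range}

In this section we describe the range and the fibres of $\MM$ with no assumption on the zeros. Throughout, $M$ is a compact connected Riemannian $n$-manifold without boundary, $n\ge1$, whose Riemannian measure $\mu$ has total mass one. We put $\inner{\phi,\psi}=\int_M\phi\bar\psi\,\mu$ and represent points of $\PP$ by functions of unit norm.

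\begin{definition}
A \emph{state} is a pair $(\rho,m)$, where $\rho\ge0$ is a smooth function with $\int_M\rho\,\mu=1$ and $m$ is a smooth real 1-form, such that $m$ vanishes on the \emph{vacuum} $Z=\rho^{-1}(0)$ and the velocity $v=m/\rho$ is closed on $M\setminus Z$.

We denote by $F\subset Z$ the closed set of flat zeros of $\rho$ and put $U=M\setminus F$. The components $U_a$ of $U$ are called \emph{cells}. A \emph{lift} over an open set is a smooth function $\psi$ with $\MM(\psi)=(\rho,m)$ on that set.
\end{definition}

Formal power series have no zero divisors, so a lift is flat exactly where $\rho$ is. Off $Z$ lifts exist locally, namely $\psi=\sqrt\rho\,\ee^{\ii\theta/2}$ with $\ud\theta=v$, and they are locally unique up to a constant phase. They satisfy $\nabla^j\psi=w_j\psi$, where
\[
w_0=1,\qquad w_1=\frac{\ud\rho+\ii m}{2\rho},\qquad w_{j+1}=\nabla w_j+w_1\otimes w_j .
\]
Define the \emph{moments} on $M\setminus Z$ and the \emph{energies} of a state by
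\[
T_{ij}=\rho\,\bar w_i\otimes w_j=\overline{\nabla^i\psi}\otimes\nabla^j\psi,
\qquad E_j=\int_{M\setminus Z}\rho\,|w_j|^2\,\mu .
\]
For instance, $E_1=\int(|\nabla\sqrt\rho|^2+\frac14\rho|v|^2)\,\mu$ is the usual energy of a quantum fluid. In a chart we also refer to the products $\overline{\partial^\alpha\psi}\,\partial^\beta\psi$ as moments. They are combinations, with smooth coefficients, of the components of $T_{ij}$ with $i\le|\alpha|$ and $j\le|\beta|$. Every moment is a differential polynomial in $(\rho,m)$ divided by a power of $\rho$.

A piecewise smooth loop $\gamma$ is \emph{admissible} if its base point and corners lie off $Z$ and all zeros of $\rho\circ\gamma$ have finite order. Such a loop lies in $U$. The zeros are finite in number and their orders are even. We denote half the sum of these orders by $\ind\gamma$.

\begin{definition}
The \emph{phase space} $\QQ$ consists of the states such that
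\begin{align}
&E_j<\infty &&\text{for every } j,\tag{E}\label{E}\\
&\oint_\gamma v+2\pi\ind\gamma\in4\pi\ZZ &&\text{for every admissible loop }\gamma.\tag{Q}\label{Q}
\end{align}
(We shall see that \eqref{E} makes the integral converge.) We give $\QQ$ the metrizable topology in which convergence means $C^\infty$-convergence of $\rho$ and $m$ together with convergence of each $E_j$. The states in $\QQ$ with $F=\emptyset$ form the subset $\QQ_\circ$.
\end{definition}

\begin{theorem}\label{thm:range}
\begin{enumerate}
\item[(i)] $\MM(\PP)=\QQ$. For a state with $H_1(U;\ZZ)=0$, condition \eqref{Q} follows from \eqref{E}.
\item[(ii)] If $\psi$ is a lift over $M$, then the lifts over $M$ are exactly the functions $\sum_ac_a1_{U_a}\psi$ with constants $|c_a|=1$. In particular, a state in $\QQ$ determines $[\psi]$ if and only if $U$ is connected.
\item[(iii)] The map $\MM\colon\PP\to\QQ$ is continuous and proper, and hence is a quotient map.
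\end{enumerate}
\end{theorem}

\subsection{Local properties}

We begin with the rigidity of zeros of finite order.

\begin{lemma}\label{lem:rigid}
Let $f$ be a complex $C^k$ function whose $k$-jet at $x_0$ is nonzero. In suitable coordinates $(x',y)$ the point $x_0$ has arbitrarily small neighbourhoods $B=B'\times I$, with $B'$ a ball and $I$ an interval, with the following properties.
\begin{enumerate}
\item[(i)] On each vertical segment $f$ has at most $k$ zeros, each of order at most $k$. On some horizontal slice $B'\times\{y_1\}$ it has none.
\item[(ii)] If $g\in C^k(B)$ and $g/f$ is locally constant on $B\setminus f^{-1}(0)$, then $g$ is a constant multiple of $f$ on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a linear change of coordinates and multiplication of $f$ by a constant, we have $\Re\partial_y^df>0$ near $x_0$ for some $d\le k$. Rolle's theorem gives the first claim in (i). For the second, choose $y_1$ with $f(x_0',y_1)\ne0$ and shrink $B'$.

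Consider a zero of order $l$ of $f$ on a vertical segment, and let $g=c_\pm f$ on its two sides. At the zero $\partial_y^lg=c_\pm\partial_y^lf$, so $c_+=c_-$. Thus $g/f$ is constant on each vertical segment. It is also constant on the horizontal slice, and (ii) follows by continuity.
\end{proof}

In particular, $Z\cap U$ has measure zero for every state. The next lemma is proved in Appendix~\ref{app:division}.

\begin{lemma}\label{lem:division}
Let $f$ and $g$ be smooth functions on a neighbourhood of $(t_0,x_0)\in\RR^p\times\RR^n$, where $f$ is real and $f(t_0,\cdot)$ is not flat at $x_0$. Let $h=g/f$ on $\{f\ne0\}$, and suppose that
\begin{enumerate}
\item[(a)] $p=0$ and every derivative of $h$ is integrable, or
\item[(b)] every derivative of $h$ in the variables $x$ is bounded.
\end{enumerate}
(Derivatives of order zero are included.) Then $h$ extends to a smooth function of $(t,x)$ near $(t_0,x_0)$.
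\end{lemma}

\begin{proposition}\label{prop:local}
Suppose that the density of a state vanishes to order $2k<\infty$ at $x_0$. The following are equivalent:
\begin{enumerate}
\item[(i)] there is a lift near $x_0$;
\item[(ii)] on some neighbourhood of $x_0$ all the functions $\rho|w_j|^2$ are integrable;
\item[(iii)] the moments $T_{ij}$ with $i\le k$ and $j\le k+1$ extend smoothly near $x_0$.
\end{enumerate}
If the state depends smoothly on parameters and the extensions in {\rm(iii)} are smooth in all variables, then the lift can be chosen smooth in all variables.
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). In a chart, a derivative of a moment is a sum of moments. Under (ii) these are integrable by the Cauchy--Schwarz inequality, so Lemma~\ref{lem:division}(a) gives (iii).

Assume (iii) and choose coordinates centred at $x_0$ with $\partial_y^{2k}\rho(x_0)>0$. For some $j\le k$ the extension of $|\partial_y^j\psi|^2$ is positive at $x_0$. Otherwise a lift along the positive $y$-axis would tend to zero together with its first $k$ derivatives. It would then be $o(y^k)$, which contradicts the choice of coordinates.

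On a small ball and off $Z$, put $\varphi=\partial_y^j\psi$ and
\begin{equation}\label{eq:gauge}
\chi=\frac{\bar\varphi\,\psi}{|\varphi|},\qquad
A=\frac{\Im(\bar\varphi\,\ud\varphi)}{|\varphi|^2}=\ud\arg\varphi .
\end{equation}
These do not depend on the local lift $\psi$, and by (iii) they extend smoothly to the ball. The extension of $A$ is closed, since the complement of $Z$ is dense. Let $\vartheta$ be its primitive vanishing at $x_0$. Off $Z$ the smooth function $\chi\ee^{\ii\vartheta}$ differs from $\psi$ by a locally constant phase. By density it is a lift over the whole ball. Every step preserves smoothness in parameters.
\end{proof}

Flat zeros impose no further condition.

\begin{lemma}\label{lem:extend}
Let $\psi$ be a lift over $U$ of a state satisfying \eqref{E}. Then its extension by zero is a lift over $M$.
\end{lemma}

\begin{proof}
Work in a coordinate cube. By \eqref{E} and Fubini's theorem, almost every segment $\ell$ parallel to the $i$-th axis has the property that all $\partial^\alpha\psi$ are square integrable on $\ell\cap U$. Then all $\partial^\alpha\psi$ have limits at the ends of each component of $\ell\cap U$. At an end lying in $F$ these limits define a formal series $\hat\psi$. By the Leibniz rule, $|\hat\psi|^2$ is the Taylor series of $\rho$ at that point, which is zero. Hence $\hat\psi=0$.

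Summing over the components of $\ell\cap U$, we see that $1_U\partial^\alpha\psi$ is absolutely continuous on $\ell$, with derivative $1_U\partial_i\partial^\alpha\psi$. Thus $1_U\psi$ belongs to every Sobolev space. It is continuous because $|\psi|^2=\rho$, so it is smooth. On $F$ both $\MM(1_U\psi)$ and $(\rho,m)$ vanish.
\end{proof}

\subsection{Global properties}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
(i) A lift $\psi$ over $M$ is flat on $F$, and $Z\cap U$ is a null set. Therefore
\begin{equation}\label{eq:energies}
E_j=\|\nabla^j\psi\|_{L^2}^2 ,
\end{equation}
and \eqref{E} is necessary.

Now take any state satisfying \eqref{E}. By Proposition~\ref{prop:local} it has lifts near each point of $U$, and by Lemma~\ref{lem:rigid} any two differ locally by a constant phase. So the local lifts are the parallel sections of a flat circle bundle over $U$. By Lemma~\ref{lem:extend}, a lift over $M$ exists if and only if the holonomy $H_1(U;\ZZ)\to\mathrm U(1)$ is trivial. It remains to show that this is equivalent to \eqref{Q}.

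Continue a lift along an admissible loop $\gamma\colon[0,1]\to U$, and call the result $\psi(t)$. If $\rho\circ\gamma$ has zeros $t_l$ of orders $2d_l$, then $\psi(t)=h(t)\prod_l(t-t_l)^{d_l}$, where $h$ is continuous, piecewise smooth and nowhere zero. Since $\gamma^*v=2\,\ud\arg h$, the integral in \eqref{Q} converges, and the holonomy is
\[
\frac{\psi(1)}{\psi(0)}=(-1)^{\ind\gamma}\exp\Big(\frac\ii2\oint_\gamma v\Big).
\]

Finally, every loop in $U$ is freely homotopic in $U$ to an admissible one. Divide it into arcs, each lying in a box given by Lemma~\ref{lem:rigid} for $f=\rho$, and move the points of division slightly off $Z$. Replace each arc by a vertical segment leading to the zero-free slice, a segment in that slice, and another vertical segment.

\smallskip
(ii) By Lemma~\ref{lem:rigid} the ratio of two lifts is constant on each cell. Conversely, $\sum_ac_a1_{U_a}\psi$ is a lift by Lemma~\ref{lem:extend}, even when there are infinitely many cells.

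\smallskip
(iii) Continuity follows from \eqref{eq:energies}. By the same formula, the preimage of a compact set consists of wave functions that are bounded in every Sobolev space. Being closed, it is compact by Rellich's theorem.
\end{proof}

\begin{remark}
The usual quantization condition involves only loops that avoid the vacuum. It does not suffice for a smooth lift, for two different reasons.

On $\RR/\ZZ$ the state $(2\sin^2\pi x,\,0)$ has finite energies and no circulation. But the circle has index one, so \eqref{Q} fails.

Near the origin of $\CC$, the function $z|z|^{\ii c}$ with real $c\ne0$ gives the smooth pair
\[
\rho=x^2+y^2,\qquad m=2(x\,\ud y-y\,\ud x)+2c\,(x\,\ud x+y\,\ud y).
\]
The density has a nondegenerate zero and the circulation is $4\pi$, but $\rho|w_2|^2$ is not integrable.
\end{remark}

\begin{remark}
For noncritical zeros the range of $\MM$ is described in \cite{KM}. In the class $H^1$ the lifting problem was solved by Bianchini \cite{Bi} in terms of circulations along almost every loop. In that class phases on different nodal domains can be changed independently, cf.\ \cite{Wa2,MS}. The use of higher-order hydrodynamic quantities to match phases across the vacuum appears in the work of Antonelli, Marcati and Zheng on $H^2$ lifts in dimension one \cite{AMZ1}; see also \cite{AMZ2} for point vacua in the plane.
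\end{remark}

\subsection{Example: simple vacuum}

Call a point of $Z$ \emph{simple} if $\Hess\rho\ne0$ there. For a wave function this only means that $\ud\psi\ne0$, so it covers regular nodal hypersurfaces and generic reconnections of vortices. At such points \eqref{E} can be expressed through the stress tensor
\[
\Pi=\frac{\ud\rho\otimes\ud\rho+m\otimes m}{4\rho}=\Re T_{11}.
\]

\begin{proposition}\label{prop:simple}
A state has a lift near a simple point $x_0\in Z$ if and only if, near $x_0$, the tensor $\Pi$ extends smoothly and $\divv m=0$ on $Z$. If $\rho$, $m$ and $\Pi$ depend smoothly on parameters, then so does a suitable lift.
\end{proposition}

\begin{proof}
Necessity follows from $\Pi=\Re(\ud\bar\psi\otimes\ud\psi)$ and $\divv m=2\Im(\bar\psi\Delta\psi)$.

Conversely, under these conditions $T_{11}=\Pi+\frac\ii4\ud m$ is smooth. Choose coordinates with $\partial_y^2\rho(x_0)>0$ and take $\varphi=\partial_y\psi$ in \eqref{eq:gauge}. The extension of $|\varphi|^2$ is positive at $x_0$, since $|\varphi|\ge|\partial_y\sqrt\rho|$. Hence $\chi$ and $\beta=\bar\varphi\,\ud\psi/|\varphi|$ extend smoothly. As in Proposition~\ref{prop:local}, it suffices to show that $A$ does too. Put $\kappa=\beta-\ud\chi$. Off $Z$ we have $\kappa=\ii\chi A$.

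We claim that $\kappa=0$ on $Z$ near $x_0$. By density the identities
\[
\Re(\bar\chi\kappa)=0,\qquad \ud(\bar\chi\beta)=\bar\beta\wedge\beta,\qquad m=2\Im(\bar\chi\beta)
\]
hold on a neighbourhood of $x_0$. At a point of $Z$ we have $\chi=0$ and $\divv m=0$, so they give
\[
\Re(\ud\bar\chi\otimes\kappa)=0,\qquad \bar\kappa\wedge\beta=0,\qquad \Im\tr(\ud\bar\chi\otimes\kappa)=0 .
\]
Here $\ud\chi\ne0$, because $|\chi|^2=\rho$ and the point is simple. If $\kappa\neq0$, the first relation forces $\ud\chi=c\,a$ and $\kappa=\ii c\,b$, with $|c|=1$ and nonzero real covectors $a$ and $b$. The second relation makes $a$ and $b$ parallel, while the third makes them orthogonal. This contradiction proves the claim.

It follows that $\partial_y\chi=\beta(\partial_y)>0$ at $x_0$, so $\Re\chi=0$ is a regular hypersurface near $x_0$. The smooth form $\Im\kappa$ equals $A\Re\chi$ off $Z$ and is zero on $Z$. It therefore vanishes at every point of this hypersurface. By Hadamard's lemma, which also holds with parameters, $A$ extends smoothly.
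\end{proof}

\section{Madelung transform as an isomorphism of K\"ahler manifolds}

By Theorem~\ref{thm:range} the map $\MM\colon\PP_\circ\to\QQ_\circ$ is bijective. We call its inverse $\Mad$ the \emph{Madelung transform}. When $Z=\emptyset$, condition \eqref{E} is automatic and \eqref{Q} says that the periods of $v$ lie in $4\pi\ZZ$. The states with $Z=\emptyset$ and exact $v$ form $T^*\mathrm{Dens}(M)$, and there $\Mad$ is the map studied in \cite{KMM}.

\subsection{Smoothness properties}

The smooth structure of $\QQ_\circ$ can be described without wave functions.

\begin{definition}\label{def:smooth}
A family of states $(\rho_t,m_t)$, with $t$ in an open subset of $\RR^p$, is \emph{smooth} if $\rho$ and $m$ are smooth in $(t,x)$ and each energy $E_j$ is locally bounded in $t$.
\end{definition}

\begin{theorem}\label{thm:diffeo}
The map $\Mad\colon\QQ_\circ\to\PP_\circ$ is a homeomorphism, and a family in $\QQ_\circ$ is smooth if and only if its image is. Thus $\QQ_\circ$ is a Fr\'echet manifold and $\Mad$ is a diffeomorphism.
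\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:range}(iii), since $\PP_\circ=\MM^{-1}(\QQ_\circ)$. By \eqref{eq:energies}, $\MM$ takes smooth families to smooth families. We prove the converse in two steps.

(i) \emph{A smooth family of states without flat zeros has, near each $(t_0,x_0)$, a lift that is smooth in $(t,x)$.} This step does not use \eqref{Q}. For each $t$ there is a lift over a fixed coordinate ball around $x_0$, because the flat bundle of lifts is trivial over the ball. By the Sobolev embedding theorem its $x$-derivatives are bounded, locally uniformly in $t$. The same is then true of the moments. Each moment has the form $g/\rho^N$ with $g$ smooth in $(t,x)$, so it extends smoothly in $(t,x)$ by Lemma~\ref{lem:division}(b). Now apply Proposition~\ref{prop:local}.

(ii) Let the family lie in $\QQ_\circ$. Choose $x_*$ with $\rho_{t_0}(x_*)>0$, and for $t$ near $t_0$ normalize the global lifts by $\psi_t(x_*)>0$. Cover $M$ by finitely many balls carrying lifts $\psi^l_t$ as in (i). On the $l$-th ball $\psi_t=c_l(t)\psi_t^l$. The function $c_l$ is smooth if the ball contains $x_*$. Smoothness passes from a ball to any ball that meets it, by evaluation at a common point where $\rho_{t_0}>0$. Since $M$ is connected, $\psi_t(x)$ is smooth in $(t,x)$.
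\end{proof}

\begin{remark}
The bound on the energies cannot be omitted from Definition~\ref{def:smooth}. On $\RR/\ZZ$ let $m_t=0$ and let $\rho_t$ be proportional to $\sin^22\pi x+t^2$. All these states lie in $\QQ_\circ$. Their lifts are positive for $t\ne0$, while for $t=0$ the lift is $\sqrt2\sin2\pi x$. So the image of the family is discontinuous.
\end{remark}

\subsection{Symplectic and metric properties}

A \emph{variation} of $\psi$ is a smooth function $\dot\psi$ with $\Re\inner{\dot\psi,\psi}=0$. By Theorem~\ref{thm:diffeo}, the velocities $(\dot\rho,\dot m)$ of smooth curves in $\QQ_\circ$ are exactly the images of variations. To write down the metric one needs the variation $\dot\theta$ of the phase. Its differential leaves one free constant on each nodal domain, and the next lemma fixes these constants. We state it for all of $\PP$, and write $\psi_a=1_{U_a}\psi$.

\begin{lemma}\label{lem:theta}
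Let $(\dot\rho,\dot m)=T_\psi\MM(\dot\psi)$. There is a unique smooth real function $\dot\theta$ on $M\setminus Z$ such that $\rho\dot\theta$ extends smoothly to $U$ and
\[
\ud\dot\theta=\frac{\rho\dot m-\dot\rho\, m}{\rho^2},\qquad
\int_{U_a}\rho\dot\theta\,\mu=0\quad\text{for each cell}.
\]
On $U_a\setminus Z$ it satisfies
\begin{equation}\label{eq:derivative}
\frac12\Big(\frac{\dot\rho}{\rho}+\ii\dot\theta\Big)\psi=\dot\psi-\ii b_a\psi,
\qquad b_a=\frac{\Im\inner{\dot\psi,\psi_a}}{\inner{\psi_a,\psi_a}} .
\end{equation}
\end{lemma}

\begin{proof}
We have $\dot\rho/\rho=2\Re(\dot\psi/\psi)$, and the variation of $v=2\Im(\ud\psi/\psi)$ is $2\,\ud\Im(\dot\psi/\psi)$. So $\dot\theta=2\Im(\dot\psi/\psi)-2b_a$ has the required differential and satisfies \eqref{eq:derivative}. The function $\rho\dot\theta=2\Im(\bar\psi\dot\psi)-2b_a\rho$ is smooth on $U_a$ and has integral zero.

The difference $c$ of two solutions is locally constant off $Z$, and $c\rho$ extends smoothly to $U$. By Lemma~\ref{lem:rigid} with $f=\rho$, it is constant on each cell. The integral condition makes it zero.
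\end{proof}

Thus $\dot\theta$ depends only on $(\rho,m,\dot\rho,\dot m)$. A tangent vector to $\QQ_\circ$ can be written as $X=(\dot\rho,\dot\theta)$, since $\dot m=\dot\rho\,v+\rho\,\ud\dot\theta$ on a dense set.

\begin{definition}\label{def:SFR}
The \emph{Sasaki--Fisher--Rao metric} and the \emph{canonical symplectic form} are
\begin{align*}
\GG(X_1,X_2)&=\frac14\int_{M\setminus Z}\Big(\frac{\dot\rho_1\dot\rho_2}{\rho}+\rho\,\dot\theta_1\dot\theta_2\Big)\mu,\\
\Omega(X_1,X_2)&=\int_{M\setminus Z}\big(\dot\theta_1\dot\rho_2-\dot\theta_2\dot\rho_1\big)\mu .
\end{align*}
On $\QQ_\circ$ we also put $J(\dot\rho,\dot\theta)=(-\rho\dot\theta,\ \dot\rho/\rho)$.
\end{definition}

In the absence of vacuum these are the formulas of \cite{KMM}, with the sign of $J$ as in Appendix~B there. In general $\dot\rho/\rho$ and $\dot\theta$ are unbounded, because the zeros are allowed to move, appear and disappear.

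\begin{theorem}\label{thm:kahler}
On $\QQ_\circ$ the integrals in Definition~\ref{def:SFR} converge, $J$ preserves the tangent spaces, and $(\GG,\frac14\Omega,J)$ is a weak K\"ahler structure. The Madelung transform $\Mad\colon\QQ_\circ\to\PP_\circ$ is an isomorphism of this structure onto the Fubini--Study structure.
\end{theorem}

\begin{proof}
Identify $T_{[\psi]}\PP$ with the smooth functions $\dot\psi$ such that $\inner{\dot\psi,\psi}=0$. The Fubini--Study metric and symplectic form are then the real and imaginary parts of $\inner{\cdot,\cdot}$. There is only one cell, and its constant $b_a$ is zero. By \eqref{eq:derivative},
\[
T\Mad(X)=\dot\psi=\frac12\Big(\frac{\dot\rho}\rho+\ii\dot\theta\Big)\psi
\]
off the null set $Z$. The computation of \cite{KMM} now applies pointwise:
\[
\dot\psi_1\overline{\dot\psi_2}
=\frac14\Big(\frac{\dot\rho_1\dot\rho_2}{\rho}+\rho\,\dot\theta_1\dot\theta_2\Big)
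+\frac\ii4\big(\dot\theta_1\dot\rho_2-\dot\theta_2\dot\rho_1\big).
\]
The left side is bounded, so both integrals converge, and $\inner{\dot\psi_1,\dot\psi_2}=\GG(X_1,X_2)+\frac\ii4\Omega(X_1,X_2)$. The same formula for $T\Mad$ shows that the tangent vector $\ii\dot\psi$ corresponds to $JX$. Since $\Mad$ is a diffeomorphism, the theorem follows.
\end{proof}

\subsection{Distances in the Sasaki--Fisher--Rao metric}

\begin{proposition}
Every smooth family in $\PP$ with finitely many parameters has arbitrarily small perturbations that lie in $\PP_\circ$. The manifold $\QQ_\circ$ is connected, and the geodesic distance between its points $\MM(\psi_0)$ and $\MM(\psi_1)$ is $\arccos|\inner{\psi_0,\psi_1}|$. Its metric completion is $\PP L^2(M,\CC)$.
\end{proposition}

\begin{proof}
Let $\psi_t$ be a family with $p$ parameters, $t\in\RR^p$, and choose $k$ with $2\binom{n+k}{k}>n+p$. Let $\mathcal V$ be a finite-dimensional space of smooth functions that realizes all complex $k$-jets at every point. The triples $(t,x,\phi)$, $\phi\in\mathcal V$, for which $\psi_t+\phi$ has zero $k$-jet at $x$ form a manifold of dimension less than $\dim_\RR\mathcal V$. Its projection to $\mathcal V$ is a null set, which proves the first claim.

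Now let $\psi_t$, $0\le t\le1$, be a minimizing Fubini--Study geodesic with ends in $\PP_\circ$. Apply the same argument to $\psi_t+t(1-t)\phi$ for $0<t<1$. We obtain paths in $\PP_\circ$ with the same ends whose lengths tend to $\arccos|\inner{\psi_0,\psi_1}|$. The remaining claims follow from Theorem~\ref{thm:kahler} and the density of $\PP_\circ$ in $\PP L^2(M,\CC)$.
\end{proof}

\begin{remark}
Within $T^*\mathrm{Dens}(M)$ distances can exceed the diameter $\pi/2$ of $\PP$. Let $g$ be a Morse function and take any path from $(\rho,[\theta])=(1,[0])$ to $(1,[Ng])$. Choose representatives with $\theta_0=0$ and $\int\rho\dot\theta\,\mu=0$, so that $\theta_1=Ng+c$. Wherever $|\theta_1(x)|\ge2\pi$, the plane curve $t\mapsto\psi_t(x)$ starts at $1$, meets the negative real axis and ends on the unit circle. Its length is therefore at least $2$. The measure of the remaining points $x$ tends to zero as $N\to\infty$, uniformly in $c$. By Minkowski's inequality the path has length at least $2-o(1)$.
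\end{remark}

\subsection{Example: Schr\"odinger equations with vacuum}

Let $V$ and $f$ be smooth real functions on $M$ and $[0,\infty)$, and put $W=V+f(\rho)$. Off the vacuum the equation
\begin{equation}\label{eq:NLS}
\ii\dot\psi=-\Delta\psi+W\psi
\end{equation}
implies the Madelung equations
\begin{equation}\label{eq:madelung}
\dot\rho+\divv m=0,\qquad \dot v+\ud\Lambda=0,\qquad
\Lambda=\frac12|v|^2+2W-\frac{2\Delta\sqrt\rho}{\sqrt\rho}.
\end{equation}
This is a consequence of the identity
\begin{equation}\label{eq:identity}
\frac{\ii\dot\psi+\Delta\psi-W\psi}{\psi}=-\frac12(\dot\theta+\Lambda)+\frac{\ii}{2\rho}(\dot\rho+\divv m),
\end{equation}
where $\psi=\sqrt\rho\,\ee^{\ii\theta/2}$ and the dots are time derivatives. By a \emph{classical solution} on an open time interval $I$ we mean a time-dependent state such that $\rho$, $m$ and $\Pi$ are smooth on $I\times M$ and \eqref{eq:madelung} holds where $\rho>0$. Every normalized smooth solution of \eqref{eq:NLS} gives a classical solution with locally bounded energies. Here is a converse.

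\begin{proposition}\label{prop:dynamics}
Let $(\rho,m)$ be a classical solution such that no $\rho_t$ has a flat zero. Assume one of the following:
\begin{enumerate}
\item[(a)] each energy is locally bounded in time;
\item[(b)] at each time all vacuum points are simple;
\item[(c)] the solution is stationary.
\end{enumerate}
If $H_1(M;\ZZ)=0$, or if \eqref{Q} holds at one instant, then $(\rho,m)=\MM(\psi)$ for a smooth solution $\psi$ of \eqref{eq:NLS}, which is unique up to a constant phase.
\end{proposition}

\begin{proof}
We first find local lifts that are smooth in $(t,x)$. In case (a) this is step (i) in the proof of Theorem~\ref{thm:diffeo}. In case (b), the continuity equation holds everywhere by density, and $\dot\rho=0$ on the vacuum because $\rho\ge0$. Hence $\divv m=0$ there, and Proposition~\ref{prop:simple} applies.

In case (c), the time-independent lifts off $Z$ satisfy $\Delta\psi=(W-\lambda)\psi$, where $\lambda=\Lambda/2$ is locally constant. The function $\lambda\rho=W\rho-\frac12\Delta\rho+\tr\Pi$ is smooth, so $\lambda$ is constant by Lemma~\ref{lem:rigid}. Commuting derivatives, we can write $\Delta\nabla^j\psi$ as a linear expression in $\psi,\dots,\nabla^j\psi$ with coefficients smooth on $M$. Let $\mathcal A_N$ be the space of linear expressions with such coefficients in the moments $T_{ij}$, $i,j\le N$. Then $\Delta\mathcal A_N\subset\mathcal A_{N+1}$ and $\Delta|\nabla^N\psi|^2-2|\nabla^{N+1}\psi|^2\in\mathcal A_N$. Therefore
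\[
\Delta^N\rho-2^N|\nabla^N\psi|^2\in\mathcal A_{N-1}\qquad(N\ge1).
\]
By induction every $|\nabla^N\psi|$ is bounded on $M\setminus Z$, and we are in case (a).

Let $\psi$ be a local lift, smooth in $(t,x)$. By \eqref{eq:madelung}, the expression \eqref{eq:identity} is real and locally constant in $x$ off the vacuum. Lemma~\ref{lem:rigid} gives $\ii\dot\psi+\Delta\psi-W\psi=c(t)\psi$ with $c$ real and smooth. After multiplication by $\exp(\ii\int c\,\ud t)$ the lift solves \eqref{eq:NLS}. Two such lifts differ locally by a phase depending only on $t$, and \eqref{eq:NLS} forces this phase to be constant. So they are the parallel sections of a flat circle bundle over $I\times M$. This bundle is trivial as soon as its restriction to one time slice is, and the last assumption guarantees that.
\end{proof}

\begin{remark}
The idea that regularity at the zeros should replace the quantization postulate was proposed by Schmelzer \cite{Sch}, who required $0<\Delta\rho<\infty$ on the vacuum. Case (b) is a rigorous statement of this kind, valid through changes in the topology of the vacuum. For noncritical zeros satisfying the quantization condition, the equivalence of the two equations is treated in \cite{KM}.
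\end{remark}

We do not know the answer to the following question.

\begin{question}
Does Proposition~\ref{prop:dynamics} hold without any of the assumptions (a)--(c)?
\end{question}

\section{Madelung transform as a reduction}

\subsection{The obstruction at flat zeros}

We now show that Theorem~\ref{thm:kahler} extends to no larger open set. The argument works for all $1/2\le s\le\infty$, the range in which $\bar\psi\,\ud\psi$ is defined by duality for $\psi\in H^s$. Say that $\psi\in H^s(M,\CC)$ is \emph{$s$-flat} at $x$ if $\nabla^j\psi(x)=0$ for all integers $0\le j<s-n/2$. Let $\PP^s_\circ\subset\PP H^s(M,\CC)$ be the open set of wave functions that are nowhere $s$-flat. Thus $\PP_\circ^\infty=\PP_\circ$, and $\PP^s_\circ$ is empty for $s\le n/2$.

\begin{theorem}\label{thm:optimal}
For $1/2\le s\le\infty$, the set $\PP^s_\circ$ is the largest open subset of $\PP H^s(M,\CC)$ on which $\MM$ is injective. Every neighbourhood of a point outside $\PP^s_\circ$ contains a circle on which $\MM$ is constant.
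\end{theorem}

\begin{proof}
Let $[\psi]\in\PP^s_\circ$ and $\MM(\phi)=\MM(\psi)$. Then $s>n/2$, and both functions are $C^k$ for all $k<s-n/2$. Off the vacuum $\ud\phi/\phi=\ud\psi/\psi$, so $\phi/\psi$ is locally constant there. Lemma~\ref{lem:rigid} gives $[\phi]=[\psi]$.

Now let $\psi$ be $s$-flat at $x$. Consider a distribution in $H^{-s}$ that annihilates all smooth functions vanishing near $x$. It is supported at $x$, so it has the form $P(\partial)\delta_x$ for a polynomial $P$. The Fourier transform shows that $\deg P<s-n/2$. Hence the distribution annihilates $\psi$. By the Hahn--Banach theorem, $\psi$ is a limit of smooth functions $\psi'$ that vanish near $x$.

Take such a function $\psi'\ne0$, and a smooth function $b\ne0$ supported in an open set where $\psi'$ vanishes. Then $\MM$ is constant on the circle $[\psi'+\varepsilon\ee^{\ii\alpha}b]$, $\alpha\in\RR$. This circle lies as close to $[\psi]$ as we wish.
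\end{proof}

\subsection{Reduction by the phases of the cells}

At a wave function with flat zeros, the vectors $\ii\psi_a$ generate the fibre of $\MM$. Up to a constant factor, their Hamiltonians are the masses $\int_{U_a}\rho\,\mu$ of the cells. For variations that vanish on $F$, the forms of Definition~\ref{def:SFR} are the reductions of the Fubini--Study forms by this torus.

\begin{proposition}
Let $[\psi]\in\PP$ be arbitrary. Let $\dot\psi_1,\dot\psi_2$ be variations vanishing on $F$, with images $X_1,X_2$. Denote by $\mathsf P$ the orthogonal projection, in the real Hilbert space $L^2(M,\CC)$, onto the complement of all the vectors $\ii\psi_a$. Then
\[
\GG(X_1,X_2)=\Re\inner{\mathsf P\dot\psi_1,\mathsf P\dot\psi_2}.
\]
If both variations preserve the mass of every cell, then
\[
\tfrac14\Omega(X_1,X_2)=\Im\inner{\dot\psi_1,\dot\psi_2}.
\]
\end{proposition}

\begin{proof}
The right side of \eqref{eq:derivative} is the restriction of $\mathsf P\dot\psi$ to $U_a$, and $\mathsf P\dot\psi$ vanishes on $F$. The pointwise identity in the proof of Theorem~\ref{thm:kahler} gives
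\[
\GG(X_1,X_2)+\tfrac\ii4\Omega(X_1,X_2)=\inner{\mathsf P\dot\psi_1,\mathsf P\dot\psi_2}.
\]
If the masses are preserved, then $\Im\inner{\ii\psi_a,\dot\psi_l}=\Re\inner{\psi_a,\dot\psi_l}=0$. The products $\inner{\ii\psi_a,\ii\psi_b}$ are real. So $\mathsf P$ can be omitted in the imaginary part.
\end{proof}

\subsection{Example: coadjoint orbits}

The group $S=\mathrm{Diff}(M)\ltimes C^\infty(M)$ acts on wave functions by pushing them forward as half-densities and changing the phase pointwise. Fusca \cite{Fu} proved that $\MM$ is, up to a constant factor, an equivariant momentum map for this action; see also \cite{KMM,KM}. Such a map sends each orbit onto a coadjoint orbit, and it pulls the Kirillov--Kostant form back to the restriction of the symplectic form. Theorem~\ref{thm:range} therefore gives the following extension of the orbit correspondence of \cite{KM} to arbitrary zeros.

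\begin{corollary}
A coadjoint orbit of $S$ lies in $\MM(\PP)$ if and only if it contains a state satisfying \eqref{E} and \eqref{Q}. If this state has only one cell, then $\MM$ maps an $S$-orbit in $\PP$ bijectively onto the coadjoint orbit and identifies their symplectic forms up to a constant factor.
\end{corollary}

\appendix

\section{The Sobolev setting}

Let $n/2<s<\infty$. Let $k$ be the largest integer less than $s-n/2$, and put $r=s-k>n/2$. We obtain the phase space of class $H^s$ by completion.

Choose finitely many smooth vector fields that span every tangent space of $M$. Let $D\psi$ be the column formed by $\psi$ and all its iterated derivatives of order at most $k$ along these fields. The norms $\|D\psi\|_{H^r}$ and $\|\psi\|_{H^s}$ are equivalent, and $[\psi]\in\PP^s_\circ$ exactly when $\xi=D\psi$ has no zeros. Put
\[
\widehat\MM[\psi]=(R,\nu)=\big(\xi\xi^*,\ 2\Im(\xi^*\ud\xi)\big).
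\]
This pair lies in the Hilbert space $\mathcal H$ of pairs consisting of a Hermitian matrix function of class $H^r$ and a real 1-form of class $H^{r-1}$. Here we use the continuity of the products $H^r\times H^r\to H^r$ and $H^r\times H^{r-1}\to H^{r-1}$. Let $\mathcal H_+\subset\mathcal H$ be the open set where $\tau=\tr R$ is everywhere positive.

For a state in $\QQ_\circ$ the entries of $R$ and $\nu$ are combinations of moments, so they are explicit expressions in $(\rho,m)$. Consider the states for which $(R,\nu)\in\mathcal H_+$, and let $\QQ^s_\circ$ be the closure of the set of their pairs $(R,\nu)$ in $\mathcal H_+$.

\begin{theorem}
The set $\QQ^s_\circ$ is a Hilbert submanifold of $\mathcal H_+$. The Madelung transform and the tensors $(\GG,\frac14\Omega,J)$ extend to it by continuity, and $\Mad\colon\QQ^s_\circ\to\PP^s_\circ$ is an isomorphism of K\"ahler manifolds. Each point of $\QQ^s_\circ$ is determined by its density and momentum.
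\end{theorem}

\begin{proof}
We show that the smooth map $\widehat\MM\colon\PP^s_\circ\to\mathcal H_+$ is a closed embedding. For $q=(R,\nu)\in\mathcal H_+$ put
\[
B=\tau^{-1}\Big(\ud R-\frac12\ud\tau+\frac\ii2\nu\Big),\qquad
L_q\phi=\big(\ud D\phi-B\,D\phi,\ (\tau-R)D\phi\big).
\]
The operator $L_q\colon H^s\to H^{r-1}\oplus H^r$ depends smoothly on $q$. Write $B$ as a smooth form plus a form of small $H^{r-1}$ norm. Interpolation then gives
\begin{equation}\label{eq:elliptic}
\|\phi\|_{H^s}\le C_q\big(\|L_q\phi\|+\|\phi\|_{L^2}\big).
\end{equation}

(i) \emph{If $q=\widehat\MM[\psi]$, then $\ker L_q=\CC\psi$.} We have $R\xi=\tau\xi$ and
\[
(\ud R)\xi=\tau\,\ud\xi+\Big(\frac12\ud\tau-\frac\ii2\nu\Big)\xi,
\]
so $L_q\psi=0$. Conversely, let $L_q\phi=0$. The second component gives $D\phi=c\,\xi$ with $c\in H^r$, and the first gives $\ud c=0$.

(ii) \emph{The map is an embedding.} Let $q_0=\widehat\MM[\psi_0]$, and let $K_q$ be the restriction of $L_q$ to the hyperplane $\inner{\phi,\psi_0}=0$ in $H^s$. By (i), \eqref{eq:elliptic} and Rellich's theorem, $K_{q_0}$ is bounded below. So is $K_q$ for $q$ in a neighbourhood $\mathcal O$ of $q_0$. The map
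\[
\Psi(q)=\big[\psi_0-(K_q^*K_q)^{-1}K_q^*L_q\psi_0\big]
\]
is smooth on $\mathcal O$. Suppose that $q=\widehat\MM[\psi]\in\mathcal O$. Since $K_q$ is injective, $\psi$ is not in the hyperplane. Hence $[\psi]=[\psi_0+\phi]$ with $K_q\phi=-L_q\psi_0$, that is, $\Psi(q)=[\psi]$. Thus $\widehat\MM$ is a split immersion and a homeomorphism onto its image.

(iii) \emph{The image is closed.} Let $q_l=\widehat\MM[\psi_l]\to q\in\mathcal H_+$. Since $L_q\psi_l=(L_q-L_{q_l})\psi_l$, estimate \eqref{eq:elliptic} shows that $\psi_l$ is bounded in $H^s$, and then $L_q\psi_l\to0$. A subsequence converges in $L^2$, and by \eqref{eq:elliptic} it converges in $H^s$. Its limit is mapped to $q$.

Smooth wave functions are dense in $\PP^s_\circ$, so the image is exactly $\QQ^s_\circ$. Transport the Fubini--Study structure to it. By Theorem~\ref{thm:kahler} the result agrees with $(\GG,\frac14\Omega,J)$ on smooth tangent vectors at smooth states, and these are dense in the tangent bundle. The last claim follows from Theorem~\ref{thm:optimal}.
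\end{proof}

\begin{remark}
For $n/2<s\le n/2+1$ the set $\PP^s_\circ$ consists of the nonvanishing wave functions. So the absence of zeros assumed in \cite{KMM} is the optimal hypothesis exactly in this range.
\end{remark}

\section{Division by a function of finite order}\label{app:division}

\begin{proof}[Proof of Lemma~\ref{lem:division}]
We may assume that $f(t_0,\cdot)$ vanishes at $x_0$, to order $d\ge1$. We use the following fact about functions of one variable: a bounded quotient of smooth functions extends smoothly if all zeros of the denominator have finite order.

\smallskip
(a) Choose linear coordinates and a cube around $x_0$ on which $\partial_i^df\neq0$ for every $i$. On a segment parallel to the $i$-th axis, $f$ has finitely many zeros, all of finite order. On almost every such segment $\partial_ih$ is integrable, so $h$ is bounded, and hence smooth, along it. By Fubini's theorem the pointwise derivative $\partial_ih$ is also the distributional one. The same applies to each $\partial^\alpha h$, which is a smooth function divided by a power of $f$. So $h\in W^{N,1}$ for all $N$, and $h$ is smooth.

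\smallskip
(b) Choose one of the $x$-coordinates, $y$, so that $|\partial_y^df|$ is bounded below on a box around $(t_0,x_0)$. Denote all the other variables, including $t$, by $z$. For each $z$ the function $h(z,\cdot)$ extends smoothly, with derivatives bounded uniformly in $z$.

Fix an integer $L\ge2$ and put $N=dL$. We claim that, on each ball of small radius $\delta$ centred at a point $(z_0,y_0)$ of a fixed smaller box, $h$ differs from a polynomial of degree less than $L+N$ by $O(\delta^{(L-1)/2})$. All constants below are independent of $\delta$ and of the centre.

Put $\varepsilon=\delta^{1/(2d)}$. Taking the $d$-th finite difference, we see that every interval of length $l$ contains a point $y$ with $|f(z_0,y)|\ge c\,l^d$. Divide $[y_0-\varepsilon,y_0+\varepsilon]$ into $2N$ equal intervals and choose such a point in every second one. This gives nodes $y_1,\dots,y_N$, at least $\varepsilon/N$ apart, with $|f(z_0,y_i)|\ge2c'\delta^{1/2}$. For small $\delta$ it follows that
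\[
|f(z,y_i)|\ge c'\delta^{1/2}\qquad\text{whenever }|z-z_0|\le\delta .
\]
For these $z$, the derivatives of $h(z,y_i)$ of order $L$ are $O(\delta^{-(L+1)/2})$. So $h(z,y_i)$ differs from its Taylor polynomial of degree $L-1$ at $z_0$ by $O(\delta^{(L-1)/2})$. Lagrange interpolation in $y$ at the nodes recovers $h(z,y)$ on $[y_0-\varepsilon,y_0+\varepsilon]$ with error $O(\varepsilon^N)=O(\delta^{L/2})$, and its basis polynomials are uniformly bounded there. This proves the claim.

We conclude by a standard argument, cf.\ \cite{Ca}. Take a smooth function $\zeta$, supported in the unit ball, such that convolution with $\zeta$ reproduces polynomials of degree less than $L+N$. Let $\zeta_\delta$ be its rescaling with the same integral. By the claim, $\zeta_\delta*h\to h$ uniformly on the smaller box, and
\[
\partial^\alpha\big((\zeta_\delta-\zeta_{\delta/2})*h\big)=O\big(\delta^{(L-1)/2-|\alpha|}\big).
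\]
Summing over dyadic $\delta$ shows that $h\in C^j$ for all $j<(L-1)/2$. Since $L$ is arbitrary, $h$ is smooth.
\end{proof}

\end{document}
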